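# Cross-Conformal Prediction Under Arbitrary Hold-Out Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the $1-2\alpha$ coverage guarantee of the jackknife+ depends on the way data are held out and on the symmetry of the learning algorithm. For i.i.d. data and symmetric learners, we show that every hold-out design has coverage at least $1-2\alpha-O(\sqrt{\log n/n})$. For $K$-fold designs, with any number and sizes of folds, coverage exceeds $1-2\alpha$ under exchangeability alone. This removes the excess term from the guarantee for CV+ and cross-conformal prediction. Without symmetry, the excess is controlled by the clique number of a graph attached to the design, and our bound is of the right order up to a logarithm. We also show that some restriction on the learners is necessary. The jackknife+ is valid for every order-dependent algorithm, but if the algorithm is told the parity of the held-out index, it can miss with probability $1/4$ on i.i.d. data, even at $\alpha=1/(n+1)$.

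## 1 Introduction

Cross-validation lets each observation serve both for fitting and for assessment. In predictive inference it leads to the cross-conformal predictor of Vovk (2015) and to the jackknife+ and CV+ intervals of Barber et al. (2021). Each observation is scored by a model trained on some of the others, and the test point is scored by the same model. A candidate response is discarded if it looks worse in nearly all of these $n$ comparisons.

For the leave-one-out design with a symmetric algorithm, coverage is at least $1-2\alpha$. For $K$ folds of equal size, the guarantee of Barber et al. (2021, Theorem 4) is

$$
P(Y_0\notin \widehat C)\le 2\alpha+\min\left\{\frac{2(1-1/K)}{n/K+1},\ \frac{1-K/n}{K+1}\right\}\le 2\alpha+\sqrt{2/n}. \tag{1}
$$

Existing proofs are tied to particular designs, and they leave open which designs and learners enjoy the guarantee. Is the excess in (1) real? Does the guarantee survive when the training sets overlap irregularly? Is symmetry needed?

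In this paper we answer these questions. For symmetric learners, we show that

$$
P(Y_0\notin \widehat C)<2\alpha\quad\text{for any folds},\qquad
P(Y_0\notin \widehat C)\le 2\alpha+4\sqrt{\frac{\log(5n)}{n}}\quad\text{for any design},
$$

with exchangeable data in the first case and i.i.d. data in the second. For arbitrary learners and i.i.d. data, the excess is at most $(2\omega/n)\log(5n/\omega)$. Here $\omega$ is the size of the largest group of observations that all appear in one another's training sets. A construction based on determinants shows that an excess of order $\omega/n$ does occur.

Our argument resembles an idea of Lunde et al. (2026). They rank a point within a random subset by applying a transitive symmetry jointly to the scores and to membership in the subset. The transformed sample never has to be observed. The analogous subset here consists of the arrangements of the data at which coverage fails. Section 5 shows that this reduces validity to a lower bound on a quadratic form.

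## 2 Related Work

### 2.1 Coverage Guarantees for Cross-Validation

The first term in (1) comes from averaging fold-wise $p$-values (Vovk et al., 2018; Vovk and Wang, 2020) and does not use symmetry. The second comes from a tournament among the observations and an unobserved extra fold; see also Angelopoulos et al. (2024, Chapter 6). Gasparin and Ramdas (2025) shrink the prediction sets while retaining the first bound. Gasparin (2026) sharpens the second, but an excess of order $1/K$ remains for large folds and small $\alpha$. Theorem 4.1 has no excess, allows unequal folds, and needs no auxiliary observations.

Cheng et al. (2026) prove $1-2\alpha$ coverage for arbitrary learners when each observation is scored by a model trained on its predecessors. For that design their result is stronger than Theorem 6.1, which applies to all designs. Jiang et al. (2026) leave out a window of observations. They allow dependent data, which we do not, but assume stability.

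Barber et al. (2023) accommodate algorithms that depend on tags, such as time stamps, by inserting a random swap into the jackknife+. Theorem 6.2 shows that the swap cannot simply be omitted, even for i.i.d. data.

### 2.2 Invariance Arguments and Spectral Inequalities

Counting comparisons among miscovered points goes back to Barber et al. (2021). Our passage from a quadratic form to a probability follows the pattern of Hoffman's ratio bound (Haemers, 2021). Inequality (5) below is the variance form of a Brascamp–Lieb inequality on the symmetric group (Carlen et al., 2006; Barthe et al., 2011), and we prove it by their mechanism. Definition 5.1 is an approximate version of the $p^*$-value property of Wang (2024). The orientations in Theorem 6.2 are related to the higher-order tournaments of Leader and Tan (2010).

## 3 Problem Setup

### 3.1 Hold-Out Designs

Let $Z_i=(X_i,Y_i)$, $i\in[n]$, be the training data and let $Z_0=(X_0,Y_0)$ be the test point. A *design* is a collection of sets $A_i\subseteq[n]\setminus\{i\}$, chosen independently of the data. A set $I\subseteq[n]$ is a *clique* if $k\in A_i$ for all distinct $i,k\in I$. We write $\omega\ge1$ for the largest size of a clique.

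**Example 1 (Folds).** Let $F_1,\dots,F_K$ partition $[n]$ into nonempty sets, and let $A_i=[n]\setminus F_k$ for $i\in F_k$. Then $\omega=K$. The leave-one-out design has $K=n$.

**Example 2 (Leaving out a window).** If $A_i=[n]\setminus\{i,\dots,i+h\}$, then $\omega=\lceil n/(h+1)\rceil$.

**Example 3 (Training on the past).** If $A_i\subseteq[i-1]$, as with expanding or sliding windows, then $\omega=1$.

### 3.2 Learners

A *learner* for index $i$ is a measurable real-valued score $s_i(z;Z_{A_i})$. Learners may differ across indices, except that in Example 1 all indices in a fold share one learner. Random seeds independent of the data are conditioned on. We use the following assumptions only where stated.

**Assumption 1 (Exchangeability).** $Z_0,\dots,Z_n$ are exchangeable.

**Assumption 1′ (Independence).** $Z_0,\dots,Z_n$ are i.i.d.

**Assumption 2 (Symmetric Learners).** Each $s_i(z;Z_{A_i})$ is invariant under permutations of its training points.

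### 3.3 Prediction Sets

Fix $\alpha\in[1/(n+1),1)$ and put $\ell=\lfloor\alpha(n+1)\rfloor-1$. The cross-conformal set is

$$
\widehat C=\Big\{y:\ \frac{1+\sum_{i=1}^n \mathbb 1\{s_i((X_0,y);Z_{A_i})\le s_i(Z_i;Z_{A_i})\}}{n+1}>\alpha\Big\}.
$$

For smaller $\alpha$ this set contains every $y$. Define

$$
B_i=\mathbb 1\{s_i(Z_0;Z_{A_i})\le s_i(Z_i;Z_{A_i})\},\qquad L_I=\sum_{i\in I}B_i,\qquad L=L_{[n]}.
$$

Then $Y_0\notin\widehat C$ exactly when $L\le\ell$.

For residual scores $|y-\hat\mu_i(x)|$, let $R_i=|Y_i-\hat\mu_i(X_i)|$. The jackknife+ or CV+ interval runs from the $(\ell+1)$th smallest of the values $\hat\mu_i(X_0)-R_i$ to the $(\ell+1)$th largest of the values $\hat\mu_i(X_0)+R_i$. If $Y_0$ lies outside this interval, then $L\le\ell$. Every upper bound on miscoverage below therefore applies to the interval as well.

## 4 Cross-Conformal Prediction with Symmetric Learners

### 4.1 Designs Based on Folds

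**Theorem 4.1 (Finite-Sample Validity for Any Folds).** *Suppose that Assumptions 1 and 2 hold and that the design is as in Example 1. Then*

$$
P(Y_0\notin\widehat C)\le\frac{2\lfloor\alpha(n+1)\rfloor}{n+2}<2\alpha .
$$

For $n=100$, $K=10$ and $\alpha=0.05$, the bound (1) is $0.182$, while Theorem 4.1 gives $0.098$. The next result shows that the theorem cannot be improved uniformly over folds.

**Proposition 4.1 (Sharpness).** *Let $n=2m$, let there be two folds of size $m$, and let $\alpha\le1/2$. There exist exchangeable data and two symmetric learners for which the first inequality in Theorem 4.1 is an equality.*

### 4.2 Arbitrary Designs

**Theorem 4.2 (Validity of Every Design).** *Suppose that Assumptions 1′ and 2 hold. Then, for every design,*

$$
P(Y_0\notin\widehat C)\le2\alpha+4\sqrt{\frac{\log(5n)}{n}} .
$$

Thus every design has, up to a constant and a logarithmic factor, the guarantee that (1) gives for equal folds. No stability is assumed. We have not optimized the constant, so the bound is informative only for large $n$.

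### 4.3 Order-Dependent Algorithms

Dependence on the order of the training data is harmless when the design is placed at random.

**Corollary 4.1 (Order-Dependent Algorithms).** *Suppose that the design is relabeled by an independent uniform permutation, and that each learner receives its training points as a list in their original order. Then Theorems 4.1 and 4.2 hold without Assumption 2. In particular, under Assumption 1, the jackknife+ that applies one algorithm to each list $(Z_1,\dots,Z_{i-1},Z_{i+1},\dots,Z_n)$ has coverage above $1-2\alpha$, whatever the algorithm.*

The reduction behind this corollary is elementary and may be folklore. We record it for comparison with Theorem 6.2.

## 5 Beyond Tournaments

Theorem 5.1 of Lunde et al. (2026) concerns scores and a random subset whose joint law is invariant under a transitive group. It states that the rank of a member within the subset is superuniform. Their second proof keeps the membership indicator inside the expectation and then counts members. Our argument is similar, with a function $f$ of the data in the role of the indicator.

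**Definition 5.1.** The count $L_I$ has *defect at most* $\Lambda\ge0$ if, for every measurable $f=f(Z_0,\dots,Z_n)$ with values in $[0,1]$,

$$
2E[fL_I]\ge|I|\sigma^2-\Lambda\sigma(1-\sigma),\qquad\text{where }\sigma=Ef. \tag{2}
$$

**Proposition 5.1 (Properties of the Defect).**

*(a) If $L$ has defect at most $\Lambda$, then $P(L\le\ell)\le(2\ell+\Lambda)/(n+\Lambda)\le2\alpha+\Lambda/n$.*

*(b) Bounds on the defect add over disjoint index sets.*

*(c) If (2) holds almost surely under the conditional law given some $\sigma$-field, then it holds unconditionally.*

Let $\tau_i$ be the operator that exchanges $Z_0$ and $Z_i$ in a function of the data. The following lemma is a pairwise counting argument: when two members are compared, at least one of them fails to win.

**Lemma 5.1 (Comparisons Between Members).** *Under Assumption 1, every $[0,1]$-valued function $g$ of the data satisfies $2E[gB_i]\ge E[g\,\tau_ig]$.*

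The exchange $\tau_i$ changes every model trained on $Z_i$, so the comparisons do not form a single tournament. The lemma does not need them to. It also leaves us free to average $f$ over any transformations that preserve the comparisons before applying it. Two choices of averaging give the next two results.

**Proposition 5.2 (Defect of Folds).** *Under the conditions of Theorem 4.1, $L$ has defect at most $2$.*

**Proposition 5.3 (Defect and Cliques).** *Under Assumption 1′, for every design and arbitrary learners, $L$ has defect at most $2\omega\log(5n/\omega)$.*

**Remark 1.** Inequality (2) is linear in $L$, so Proposition 5.2 also holds for an average of counts over repeated partitions. With $\Lambda=2$, the statistic $p=(1+L)/(n+1)$ satisfies $E[fp]\ge\sigma^2/2$. Taking $f=\mathbb 1\{p\le t\}$ gives $E(t-p)_+\le t^2/2$. Hence replacing $\alpha$ by an independent $\mathrm{Uniform}(0,2\alpha)$ threshold gives coverage at least $1-\alpha$ for any folds. Gasparin (2026) obtains such a guarantee for the jackknife+.

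## 6 Cross-Conformal Prediction Without Symmetry

We now let the learners use the indices of their training points in any way.

**Theorem 6.1 (Validity for Arbitrary Learners).** *Suppose that Assumption 1′ holds. Then, for every design and all learners,*

$$
P(Y_0\notin\widehat C)\le2\alpha+\frac{2\omega}{n}\log\frac{5n}{\omega}.
$$

Symmetry is therefore asymptotically unnecessary whenever $\omega=o(n)$. In Example 2 the excess is $O(\log h/h)$ for $2\le h\le n$. In Example 3 it is $O(\log n/n)$. The dependence on $\omega$ is real.

**Theorem 6.2 (Failure Without Symmetry).**

*(a) For every $n$, there exist an i.i.d. distribution and two order-dependent regression algorithms with the following property. If one is used for even held-out indices and the other for odd ones, then the jackknife+ interval misses $Y_0$ with probability at least $1/4$, for every $\alpha\in[1/(n+1),1)$.*

*(b) For $K$ folds of size $m$ and every such $\alpha$, there exist an i.i.d. distribution and regression algorithms, one per fold, for which the CV+ interval misses $Y_0$ with probability at least*

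$$
\frac18\sqrt{\frac{\lfloor\alpha(n+1)\rfloor}{2nm}} .
$$

Corollary 4.1 and part (a) show that one bit of information about the held-out index separates validity from failure. An algorithm that sees the original time stamps of its training points has this bit.

In part (b), let $K$ be a multiple of $2048$ and take $\alpha=K/(2048(n+1))$. The miscoverage is then at least $1/(512m)$, which exceeds $2\alpha+\omega/(1024n)$. Theorem 6.1 is thus of the right order up to its logarithm. The first term in (1) also has the right order for arbitrary learners, although it can be dropped for symmetric ones.

## 7 Discussion

For symmetric learners and i.i.d. data, the $1-2\alpha$ guarantee holds up to a vanishing error however the data are held out, and for folds it holds exactly. For general learners, only large cliques can cause a non-vanishing excess, and they do so in the leave-one-out design.

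Several finer questions remain open. We do not know whether the excess in Theorem 4.2 can be reduced to $O(1/n)$, or whether the logarithm in Theorem 6.1 is needed. Both theorems extend to conditionally i.i.d. data by Proposition 5.1(c), but their proofs do not cover finite exchangeability. We also do not know the best constant in Theorem 6.2(a).

## A Appendix

### A.1 Proofs for Section 5: Beyond Tournaments

For random variables, $\langle f,g\rangle=E[fg]$ and $\|f\|^2=E[f^2]$. A $[0,1]$-valued $f$ with mean $\sigma$ satisfies $\mathrm{Var}(f)\le\sigma(1-\sigma)$.

*Proof of Proposition 5.1.* The right side of (2) equals $(|I|+\Lambda)\sigma^2-\Lambda\sigma$.

For (a), take $f=\mathbb 1\{L\le\ell\}$. Then $2\ell\sigma\ge(n+\Lambda)\sigma^2-\Lambda\sigma$. If $\sigma>0$, division by $\sigma$ gives the first bound. The second follows from $\ell\le\alpha n$.

Part (b) follows by adding the inequalities. Part (c) follows from Jensen's inequality, since the right side of (2) is convex in $\sigma$. ∎

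*Proof of Lemma 5.1.* The function $s_i(\cdot\,;Z_{A_i})$ involves neither $Z_0$ nor $Z_i$, so $B_i+\tau_iB_i\ge1$. By exchangeability and $0\le g\le1$,

$$
2E[gB_i]=E[gB_i+(\tau_ig)(\tau_iB_i)]\ge E[g\,(\tau_ig)(B_i+\tau_iB_i)]\ge E[g\,\tau_ig].\qquad∎
$$

*Proof of Proposition 5.2.* Applying an independent uniform permutation to the data does not change their law. By Proposition 5.1(c), we may therefore assume that $Z_a=z_{\pi(a)}$ for fixed $z_0,\dots,z_n$ and a uniform permutation $\pi$ of $\{0,\dots,n\}$. We regard all random variables as functions of $\pi$. Permutations of the positions $a$ act on these functions as isometries.

**Step 1: Reduction to a quadratic form.** Let $P_k$ average over all permutations within $F_k$ and within $[n]\setminus F_k$. Let $Q_k$ average over all permutations within $F_k\cup\{0\}$ and within $[n]\setminus F_k$. Both are orthogonal projections.

By Assumption 2 and the sharing of a learner within each fold, $P_kL_{F_k}=L_{F_k}$. Lemma 5.1 with $g=P_kf$ then gives

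$$
2E[fL]\ge\langle f,Hf\rangle,\qquad H=\sum_{k=1}^K\sum_{i\in F_k}P_k\tau_iP_k. \tag{3}
$$

The identity and the transpositions $\tau_i$, $i\in F_k$, are coset representatives for the permutations of $F_k$ in those of $F_k\cup\{0\}$. Hence

$$
\sum_{i\in F_k}P_k\tau_iP_k=(|F_k|+1)Q_k-P_k\succeq-P_k. \tag{4}
$$

Let $\mathcal L$ be the span of the indicators $\mathbb 1\{\pi(a)=v\}$. Write $f=\sigma+f_1+f_2$, where $f_1\in\mathcal L$ has mean zero and $f_2\perp\mathcal L$. Permutations of positions preserve each of the three subspaces, and $H1=n$. It therefore suffices to prove $\langle f_j,Hf_j\rangle\ge-2\|f_j\|^2$ for $j=1,2$.

**Step 2: The linear part.** Write $f_1=\sum_aC(a,\pi(a))$. Subtracting row or column means from $C$ changes this sum by a constant, so we may assume that all row and column sums vanish.

For two such matrices, the corresponding functions have inner product

$$
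\Big(\frac1{n+1}+\frac1{n(n+1)}\Big)\sum_{a,v}C(a,v)C'(a,v)=\frac1n\sum_{a,v}C(a,v)C'(a,v).
$$

Permuting positions permutes the rows of $C$. It is thus enough to prove the bound for a single column $c=(c_0,\dots,c_n)$ with $\sum_ac_a=0$, under the Euclidean inner product.

The vector $\bar c=P_kc$ has $\bar c_0=c_0$ and the same sum over $F_k$ as $c$. Moreover,

$$
\langle\bar c,\tau_i\bar c\rangle=2c_0\bar c_i+\sum_{a\ne0,i}\bar c_a^2\ge2c_0\bar c_i.
$$

Summing over $i\in F_k$ and over $k$ gives

$$
\langle c,Hc\rangle\ge2c_0\sum_{i=1}^nc_i=-2c_0^2\ge-2\|c\|^2.
$$

**Step 3: The remainder.** Since $f_2\perp\mathcal L$, it is orthogonal to all functions of $\pi(0)$. By (4), it suffices to show that

$$
\sum_k\|P_ku\|^2\le2\|u\|^2\quad\text{for all }u\text{ orthogonal to the functions of }\pi(0). \tag{5}
$$

Let $T_{ab}$ exchange positions $a$ and $b$, and put $\Delta=\sum_{1\le a<b\le n}(\mathrm{Id}-T_{ab})$. This operator is positive semidefinite, and its kernel consists of the functions of $\pi(0)$. It commutes with every permutation of $[n]$, and hence with every $P_k$. So we may assume that $\Delta u=\lambda u$ with $\lambda>0$.

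Put $u_k=P_ku$ and $\bar u=\sum_ku_k$. These lie in the same eigenspace. The transposition $T_{ab}$ fixes $u_k$ unless exactly one of $a,b$ lies in $F_k$, which happens for at most two values of $k$. Therefore

$$
2\lambda\|\bar u\|^2=\sum_{a<b}\|\bar u-T_{ab}\bar u\|^2\le2\sum_k\sum_{a<b}\|u_k-T_{ab}u_k\|^2=4\lambda\sum_k\|u_k\|^2 .
$$

With $S=\sum_k\|u_k\|^2$, we obtain $S=\langle u,\bar u\rangle\le\|u\|\sqrt{2S}$, which is (5).

Combining the three steps gives $2E[fL]\ge n\sigma^2-2\,\mathrm{Var}(f)$, and (2) follows. ∎

*Proof of Proposition 5.3.* Whenever $i<k$, $i\notin A_k$ and $k\notin A_i$, add $i$ to $A_k$ and let learner $k$ ignore it. This changes neither $L$ nor the cliques. We may thus assume that

$$
i\in A_k\ \text{ or }\ k\in A_i\qquad\text{for all distinct }i,k. \tag{6}
$$

**Step 1: Expansion.** Let $f=\sum_{S\subseteq\{0,\dots,n\}}f_S$ be the orthogonal decomposition of Efron and Stein (1981). Here $f_S$ depends only on $Z_S$ and integrates to zero in each of those variables. In particular, $f_\emptyset=\sigma$. We write $R+i$ for $R\cup\{i\}$. The sets $R$ and $U$ below range over subsets of $[n]$.

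Let $g_i=E[f\mid Z_0,Z_i,Z_{A_i}]$, which is the sum of the $f_S$ with $S\subseteq A_i+0+i$. Since $E[fB_i]=E[g_iB_i]$, Lemma 5.1 gives

$$
2E[fB_i]\ge\sum_{R\subseteq A_i}\Big(\|f_R\|^2+2\langle f_{R+0},\tau_if_{R+i}\rangle+\langle f_{R+0+i},\tau_if_{R+0+i}\rangle\Big). \tag{7}
$$

Define

$$
N(R)=\{i:R\subseteq A_i\},\qquad d(R)=|N(R)|,\qquad c(U)=\{i\in U:U\setminus\{i\}\subseteq A_i\}.
$$

Pairs $(R,i)$ with $i\in N(R)$ correspond, through $U=R+i$, to pairs $(U,i)$ with $i\in c(U)$. Each $c(U)$ is a clique, so $|c(U)|\le\omega$.

Now sum (7) over $i$. The first terms contribute $n\sigma^2+\sum_{U\ne\emptyset}d(U)\|f_U\|^2$. The third terms contribute at least $-\omega\sum_U\|f_{U+0}\|^2$.

**Step 2: The cross terms.** For $i\in N(R)$ and $U=R+i$,

$$
2\langle f_{R+0},\tau_if_U\rangle\ge-\frac{d(U)+\omega}{\omega}\|f_U\|^2-\frac{\omega}{d(R+i)+\omega}\|f_{R+0}\|^2 .
$$

Since $|c(U)|\le\omega$, the first terms on the right sum to at least $-\sum_{U\neq\emptyset}(d(U)+\omega)\|f_U\|^2$.

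For the second terms, fix $R$ and note that $d(R+i)=\#\{k\in N(R):i\in A_k\}$. List $N(R)$ as $i_0,i_1,\dots$ in increasing order of this number. By (6), there are at least $j(j+1)/2$ ordered pairs $(i,k)$ among $i_0,\dots,i_j$ with $i\in A_k$. Hence $d(R+i_j)\ge j/2$, and

$$
\sum_{i\in N(R)}\frac{\omega}{d(R+i)+\omega}\le\sum_{j=0}^{n-1}\frac{2\omega}{j+2\omega}\le1+2\omega\log\Big(1+\frac n{2\omega}\Big).
$$

**Step 3: Putting the terms together.** The terms $d(U)\|f_U\|^2$ cancel, leaving

$$
2E[fL]\ge n\sigma^2-\Big\{\omega+1+2\omega\log\Big(1+\frac n{2\omega}\Big)\Big\}\sum_{S\ne\emptyset}\|f_S\|^2 .
$$

The last sum is $\mathrm{Var}(f)$. Since $1\le\omega\le n$, the factor in braces is at most $2\omega\{1+\log(3n/(2\omega))\}\le2\omega\log(5n/\omega)$. ∎

### A.2 Proofs for Section 4: Symmetric Learners

*Proof of Theorem 4.1.* Propositions 5.1(a) and 5.2 give $P(L\le\ell)\le(2\ell+2)/(n+2)$. ∎

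*Proof of Proposition 4.1.* Let the data be a uniform permutation of a set $V$ of $2m+1$ distinct points. Form a bipartite graph whose left and right vertices are the $m$-subsets of $V$, joining $S$ to $S'$ when they are disjoint. The graph is $(m+1)$-regular. By König's theorem, the edges of a regular bipartite graph split into perfect matchings. Give these matchings the colors $0,\dots,m$.

Learner 1, trained on $S$, regards $S$ as a left vertex. It gives each $v\notin S$ the score $-c$, where $c$ is the color of the edge from $S$ to $V\setminus(S\cup\{v\})$. Learner 2 does the same from the right side, with score $-\rho(c)$. Here $\rho(c)=\ell-c$ for $c\le\ell$, and $\rho(c)=c$ otherwise. Both learners are symmetric.

The two training sets form a uniformly distributed edge, whose color $c$ is uniform on $\{0,\dots,m\}$. The colors at each vertex are distinct, so $L=c+\rho(c)$. This is at most $\ell$ exactly when $c\le\ell$, an event of probability $(\ell+1)/(m+1)=(2\ell+2)/(n+2)$. ∎

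*Proof of Theorem 4.2.* Let $w=\sqrt{n/\log(5n)}$. Remove cliques of size at least $w$ from $[n]$, one at a time, until the remaining set $J$ contains none. At most $n/w$ cliques are removed.

Let $I$ be a removed clique, and condition on $Z_{[n]\setminus I}$. The variables $Z_0$ and $Z_I$ remain i.i.d. Each learner $i\in I$ becomes a symmetric learner trained on $Z_{I\setminus\{i\}}$. This is Example 1 with singleton folds, so $L_I$ has defect at most $2$ by Propositions 5.2 and 5.1(c).

If $J\ne\emptyset$, condition on $Z_{[n]\setminus J}$. The design $(A_i\cap J)_{i\in J}$ has clique number below $w$. By Propositions 5.3 and 5.1(c), $L_J$ has defect at most $2w\log(5n)$.

By Proposition 5.1(b), $L$ has defect at most

$$
2n/w+2w\log(5n)=4\sqrt{n\log(5n)}.
$$

Proposition 5.1(a) completes the proof. ∎

*Proof of Corollary 4.1.* Let $T_0,\dots,T_n$ be i.i.d. uniform variables independent of the data. Let $\kappa(0)=0$, and let $\kappa(i)$ be the rank of $T_i$ among $T_1,\dots,T_n$. Put $Z_i'=(Z_{\kappa(i)},T_i)$.

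By exchangeability, $(Z_{\kappa(i)})_{i=0}^n$ is independent of $(T_i)_{i=0}^n$ and has the law of $(Z_i)_{i=0}^n$. Hence $Z'$ is exchangeable, and it is i.i.d. if $Z$ is.

Sorting the training points by their second coordinate and then applying $s_i$ defines a symmetric learner for $Z'$. Running these learners with the fixed design is the same as running the original learners with the design relabeled by the uniform permutation $\kappa$. The theorems therefore apply. For the jackknife+ with a single algorithm, relabeling leaves the procedure unchanged. ∎

### A.3 Proofs for Section 6: Arbitrary Learners

*Proof of Theorem 6.1.* Combine Propositions 5.1(a) and 5.3. ∎

*Proof of Theorem 6.2.* One construction gives both parts. Let $Y_i=0$ and $X_i=(M_i,W_i)$, where $M_i\sim\mathrm{Bernoulli}(q)$ and $W_i\sim N(0,I_{K+1})$ are independent. Call a point *marked* if $M_i=1$. Call a fold *simple* if it contains exactly one marked point, and let its *vector* be the $W_i$ of that point.

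**Step 1: The algorithms.** The algorithm for fold $k$ lists, in the order of the folds, the vectors $v_1,\dots,v_t$ of the simple folds other than $k$. Suppose that $r$ of them come before fold $k$. It truncates all vectors to their first $t+2$ coordinates and defines

$$
[a,b]=\det(v_1,\dots,v_r,a,v_{r+1},\dots,v_t,b).
$$

This is an alternating form on the plane $\mathbb R^{t+2}/\mathrm{span}(v_1,\dots,v_t)$. Almost surely $[e_1,e_2]\ne0$, where $e_1,e_2$ are the first two coordinate vectors. Put

$$
u(a)=\Big(\frac{[a,e_2]}{[e_1,e_2]},\ [e_1,a]\Big)\in\mathbb R^2.
$$

Expanding $a$ and $b$ in the basis $e_1,e_2$ of the plane shows that $\det(u(a),u(b))=[a,b]$. Let $\theta_k(a)\in[0,2\pi)$ be the polar angle of $u(a)$, set to $0$ where it is undefined. The fitted function is

$$
\hat\mu_k(M,W)=M\{1+\theta_k(W)\}.
$$

It uses no data from fold $k$.

**Step 2: One event decides all simple folds.** Let $V_1,\dots,V_N$ be the vectors of all the simple folds, in order. Truncate them and $W_0$ to $N+1$ coordinates. For $N\ge1$, define

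$$
G=\{\det(V_1,\dots,V_N,e_1)<0,\ \ \det(V_1,\dots,V_N,W_0)>0\}.
$$

For $N=0$, let $G$ be the whole space. When $N\ge 1$, both determinants are almost surely nonzero. Changing the sign of $V_1$ reverses the first. Changing the sign of $W_0$ reverses only the second. Hence $G$ has probability at least $1/4$ given all the marks.

Let fold $k$ be simple, with vector $a$. Its algorithm has $t=N-1$, and $[a,b]=\det(V_1,\dots,V_N,b)$ for every $b$. On $G$ we have $[e_1,a]>0$, so $\theta_k(a)\in(0,\pi)$. We also have $[a,W_0]>0$, so $\theta_k(W_0)$ lies in $(\theta_k(a),\theta_k(a)+\pi)$ modulo $2\pi$. This arc does not reach $2\pi$. Thus, on $G$,

$$
\theta_k(W_0)>\theta_k(a)\quad\text{simultaneously for all simple folds.}
$$

**Step 3: Miscoverage.** For $i\in F_k$, the residual is $R_i=\hat\mu_k(X_i)$. Suppose that $M_0=1$ and $G$ occurs. Then $\hat\mu_k(X_0)-R_i>0$ for every unmarked $i$ and for every marked $i$ in a simple fold.

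Let $D$ be the number of marked points in the other folds. If $D\le\ell$, the lower endpoint of the interval is positive, and the interval misses $Y_0=0$. The probability of a miss is therefore at least

$$
\frac q4\,P(D\le\ell).
$$

For (a), take $K=n$ and $q=1$, so that $D=0$. For held-out index $i$, the form $[a,b]$ equals $(-1)^{n-i}\det(v_1,\dots,v_{n-1},a,b)$. The algorithm thus depends on $i$ only through its parity.

For (b), take $q=\sqrt{(\ell+1)/(2nm)}\le1$. Each point counted by $D$ shares its fold with another marked point, so $ED\le nmq^2=(\ell+1)/2$. Markov's inequality gives $P(D\le\ell)\ge1/2$, and the probability of a miss is at least $q/8$. ∎
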